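# A short proof of the Dalibard–Saint-Raymond theorem on rotating fluids with resonant surface stress

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalibard and Saint-Raymond proved that a rapidly rotating viscous layer, driven by a possibly resonant surface stress, is described by inertial waves with Ekman damping. We give a short proof. The stress is handled by one energy inequality. Each wave is handled by one explicit quasimode, in which Ekman pumping is absorbed by a complex shift of the vertical wavenumber. No hierarchy of correctors and no small-divisor estimate is needed. The proof also replaces the original scaling hypothesis by the optimal one. An independent last section proves the companion theorem on boundary layer profiles.

## 1. Statement and background

### The problem

Let $\omega=\mathbb T^2\times(0,1)$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$ and coordinates $(x_h,z)$. Fields are complex valued, $\|\cdot\|$ is the $L^2(\omega)$ norm, and $Ju=e_3\wedge u=(-u_2,u_1,0)$. Consider

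$$\partial_tu+\varepsilon^{-1}Ju-\Delta_hu-\nu\partial_z^2u+\nabla p=0,\qquad \operatorname{div}u=0,\tag{1}$$

$$u|_{z=0}=0,\qquad u_3|_{z=1}=0,\qquad \partial_zu_h|_{z=1}=g,\qquad u|_{t=0}=\gamma .\tag{2}$$

We let $\varepsilon,\nu\to0$ with no condition on their ratio, and put $\delta=\sqrt{\varepsilon\nu}$.

Let $H$ be the space of divergence-free $L^2$ fields with $u_3=0$ at $z=0,1$. Let $\mathbb P$ be the orthogonal projection onto $H$, and let $L=\mathbb PJ$ be the skew-adjoint Coriolis operator. The horizontal average $\langle\cdot\rangle$ splits $H$ as $H_0\oplus H_*$, where $H_0$ consists of the fields $(u_h(z),0)$ and $H_*$ of the fields with zero average. On $H_0$ we have $L=J$.

### Inertial waves

Fix $k_h\in\mathbb Z^2\setminus\{0\}$, and put $\kappa=|k_h|$ and $x=k_h\cdot x_h/\kappa$. Write vectors in the frame $(k_h/\kappa,\ e_3\wedge k_h/\kappa,\ e_3)$, in which $J$ keeps its form. The functions

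$$\rho(m)=\sqrt{\kappa^2+m^2},\qquad \Lambda(m)=-m/\rho(m)$$

are holomorphic near the real axis. For any affine function $\theta(z)$ with slope $m$, real or complex, set

$$W_\theta=e^{i\kappa x}\Big(\Lambda(m)\cos\theta,\ -i\cos\theta,\ \frac{i\kappa}{\rho(m)}\sin\theta\Big),\qquad P_\theta=-\frac{\kappa}{\rho(m)^2}\,e^{i\kappa x}\cos\theta .$$

Differentiation gives

$$\operatorname{div}W_\theta=0,\qquad JW_\theta+\nabla P_\theta=i\Lambda(m)W_\theta .\tag{3}$$

For $k=(k_h,k_3)$ with $k_3\in\mathbb Z$, put $N_k=W_{\pi k_3z}$ and $\lambda_k=\Lambda(\pi k_3)\in(-1,1)$. Then $LN_k=i\lambda_kN_k$.

The $N_k$ form an orthogonal basis of $H_*$. They are orthogonal because the $\lambda_k$ are distinct for fixed $k_h$. For completeness, let $e^{i\kappa x}u(z)\in H$, so that $u_1=iu_3'/\kappa$. Its scalar product with $N_k$ is

$$4\pi^2 i\int_0^1\Big(u_2\cos \pi k_3z-\frac{\rho(\pi k_3)}{\kappa}\,u_3\sin \pi k_3z\Big)dz .$$

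If this vanishes for all $k_3\in\mathbb Z$, then $u_2=u_3=0$, and hence $u=0$.

### The limit dynamics

The Ekman operator $S$ is defined by $S=0$ on $H_0$ and $SN_k=A(\lambda_k)N_k$, where

$$A(\lambda)=\frac{1-\lambda^2}{2\sqrt2}\left[(1+i)\frac{1+\lambda}{\sqrt{1-\lambda}}+(1-i)\frac{1-\lambda}{\sqrt{1+\lambda}}\right].\tag{4}$$

On $(-1,1)$, $A$ is bounded and $\operatorname{Re}A>0$. Let $u_L$ solve the envelope equation

$$\partial_tu_L-\Delta_hu_L+\sqrt{\nu/\varepsilon}\;Su_L=0,\qquad u_L(0)=\gamma,$$

and write $U(t)\gamma=e^{-tL/\varepsilon}u_L(t)$. Thus $U(t)$ is the contraction of $H$ given by $e^{-tJ/\varepsilon}$ on $H_0$ and by

$$U(t)N_k=e^{-s_kt}N_k,\qquad s_k=|k_h|^2+\frac{i\lambda_k+\delta A(\lambda_k)}{\varepsilon}.\tag{5}$$

**Theorem 1.** *Let $\gamma\in H$ and $T>0$. Let $u$ solve (1)–(2) with $g\in L^2(0,T;L^2(\mathbb T^2))$. As $\varepsilon,\nu\to0$,*

$$\sup_{0\le t\le T}\big\|u(t)-e^{-tL/\varepsilon}u_L(t)\big\|\le\nu^{3/4}\|g\|_{L^{4/3}(0,T;L^2(\mathbb T^2))}+o(1),$$

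*where $o(1)$ does not depend on $g$. In particular, suppose that $g=\beta\sigma(t/\varepsilon,x_h)$ with $\beta>0$ and $\sigma\in L^\infty(\mathbb R_+;L^2(\mathbb T^2))$, and that $\beta\nu^{3/4}\to0$. Then*

$$u-e^{-tL/\varepsilon}u_L\to0\quad\text{in }L^\infty_{\rm loc}(\mathbb R_+;L^2(\omega)).$$

### Previous results

Dalibard and Saint-Raymond [DS, Theorem 2.5] proved this convergence when $\sigma$ has finitely many frequencies in space and time and

$$\beta=O(\nu^{-\alpha_0}\varepsilon^{1/4})\quad\text{for some }\alpha_0\in(0,7/12).$$

That hypothesis gives $\beta\nu^{3/4}=O(\nu^{1/6}\varepsilon^{1/4})\to0$, so Theorem 1 contains their theorem.

Ekman layers were justified earlier by Grenier and Masmoudi [GM] for well-prepared data, and by Masmoudi [M] and Chemin, Desjardins, Gallagher and Grenier [CDGG] for general data. Dalibard [D] later treated random non-resonant stresses with $\nu=O(\varepsilon)$. These works concern the nonlinear equations, which we do not address, and they do not cover resonant stresses.

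To our knowledge, the simplest existing proof of the full theorem is that of [DS]. For the initial data it follows the scheme of [M, CDGG]: build a boundary layer, lift its flux into the interior, correct the lift through a truncated eigenfunction expansion with small divisors, add a second layer, and lift the remaining traces. The wind requires another such construction, including quasi-resonant layers and separate arguments for $\nu\le\varepsilon$ and $\nu\ge\varepsilon$.

*A normalization.* The coefficient printed in Remark 5.2 of the arXiv version of [DS] is $A(\lambda_k)/4\pi^2$. The discrepancy is the area of $\mathbb T^2$, which is omitted from the scalar products in their §4.4. The proof below derives (4), so their theorem must be read with this factor restored. Formula (4) gives the classical spin-down rate $A(0)=1/\sqrt2$ used in [D]. After a change of units, its real part is the decay rate known from formal asymptotics [G, KB], as recorded in [OSD, (1.31)].

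### What is new

1. **Ekman pumping needs no interior corrector.** Identity (3) holds for complex $\theta$. We choose $\theta$ so that the wave itself carries the flux leaving the Ekman layer. All boundary conditions then hold exactly, and (4) comes from differentiating the dispersion relation $\Lambda$. The resulting error bound is uniform in time and in $\nu/\varepsilon$.
2. **The wind needs no approximate solution.** A trace inequality is used in [DS, Proposition 4.1] to compare $u$ with their approximation. We observe that it can be applied to $u$ itself, so resonance plays no role.
3. **The hypotheses are weaker.** No spectral assumption on $\sigma$ is needed, and the condition $\beta\nu^{3/4}\to0$ is optimal (Section 5).

The oscillatory Ekman profiles are classical [G], as are quasimodes and the principle that a lossy wall makes a wavenumber complex. The reduction to single modes by density is also used in [DS].

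The proof of Theorem 1 occupies Sections 2–4.

## 2. The energy inequality

Solutions are understood in the usual variational sense. Let $V=\{w\in H\cap H^1:\ w|_{z=0}=0\}$, which is dense in $H$. Allowing a force $f\in L^2(0,T;L^2(\omega))$ on the right of (1), we require, for all $w\in V$,

$$\frac d{dt}(u,w)+\frac1\varepsilon(Ju,w)+(\nabla_hu,\nabla_hw)+\nu(\partial_zu,\partial_zw)=(f,w)+\nu\int_{z=1}g\cdot\bar w_h .$$

By J.-L. Lions' theorem on linear parabolic equations [LM, Chapter 3], for each $\gamma\in H$ there is a unique solution in $C([0,T];H)\cap L^2(0,T;V)$, and it satisfies the energy identity

$$\frac12\frac d{dt}\|u\|^2+\|\nabla_hu\|^2+\nu\|\partial_zu\|^2=\operatorname{Re}(f,u)+\nu\operatorname{Re}\int_{z=1}g\cdot\bar u_h .\tag{6}$$

When $g=0$, this gives

$$\|u(t)\|\le\|u(0)\|+\int_0^t\|f\|\,dt'.\tag{7}$$

In particular, the solution operator $G(t)$ for $f=g=0$ is a contraction of $H$. We write $|g|_2$ for the $L^2(\mathbb T^2)$ norm.

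**Lemma 2.** *If $\gamma=0$ and $f=0$, then $\|u(t)\|^{4/3}\le\nu\int_0^t|g|_2^{4/3}\,dt'$.*

*Proof.* Since $u$ vanishes at $z=0$,

$$\int_{z=1}|u|^2=2\operatorname{Re}(u,\partial_zu)\le2\|u\|\,\|\partial_zu\|.$$

By Young's inequality $ab\le\frac14a^4+\frac34b^{4/3}$, the right side of (6) is at most

$$\nu\,(2\|\partial_zu\|)^{1/2}\,|g|_2\|u\|^{1/2}\le\nu\|\partial_zu\|^2+\tfrac34\nu|g|_2^{4/3}\|u\|^{2/3}.$$

Hence $E=\|u\|^2$ satisfies

$$E'+2\|\nabla_hu\|^2\le\tfrac32\nu|g|_2^{4/3}E^{1/3}.\tag{8}$$

Thus $\frac d{dt}(E+r)^{2/3}\le\nu|g|_2^{4/3}$ for every $r>0$. Integrate and let $r\to0$. ∎

## 3. One quasimode for each wave

Fix $k$ with $k_h\neq0$, and write $m_0=\pi k_3$ and $\lambda=\lambda_k$. In Sections 3 and 4, constants depend only on $k$.

**Lemma 3.** *For small $\delta$ there are a smooth divergence-free field $\Phi$, a smooth function $P$ and a number $a\in\mathbb C$ such that*

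$$\Phi|_{z=0}=0,\qquad \Phi_3|_{z=1}=0,\qquad \partial_z\Phi_h|_{z=1}=0,$$

*and, with $R=(J-\delta^2\partial_z^2-a)\Phi+\nabla P$,*

$$a=i\lambda+\delta A(\lambda)+O(\delta^2),\qquad \|\Phi-N_k\|=O(\delta^{1/2}),\qquad\|R\|=O(\delta^{3/2}).$$

*Proof.* **The Ekman profiles.** Put $q_\pm=e^{\pm i\pi/4}\sqrt{1\mp\lambda}$, so that $\operatorname{Re}q_\pm>0$ and $q_\pm^2=i(\pm1-\lambda)$. Define

$$\varphi_\pm(z)=\frac{\cosh(q_\pm(1-z)/\delta)}{\cosh(q_\pm/\delta)},\qquad \psi_\pm(z)=\int_z^1\varphi_\pm,\qquad B_\pm=e^{i\kappa x}(\varphi_\pm,\ \mp i\varphi_\pm,\ i\kappa\psi_\pm).$$

The fields $B_\pm$ are divergence free and satisfy both conditions at $z=1$. We have $|\varphi_\pm|+\delta^{-1}|\psi_\pm|\le Ce^{-cz/\delta}$ and $\delta^2\partial_z^2B_\pm=q_\pm^2B_\pm$. Therefore, in $L^2(\omega)$,

$$B_\pm=O(\delta^{1/2}),\qquad (J-\delta^2\partial_z^2-i\lambda)B_\pm=\pm\kappa\psi_\pm e^{i\kappa x}e_3=O(\delta^{3/2}).\tag{9}$$

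At the bottom, $\varphi_\pm(0)=1$ and

$$d_\pm:=\psi_\pm(0)=\frac{\delta}{q_\pm}\tanh\frac{q_\pm}\delta=\frac\delta{q_\pm}+O(\delta^2).$$

**The shifted wave.** For a small $\eta\in\mathbb C$, let

$$\theta(z)=m_0z+\eta(1-z),\qquad m=m_0-\eta,$$

and set

$$\Phi=W_\theta-\cos\eta\sum_\pm\frac{\Lambda(m)\pm1}{2}\,B_\pm,\qquad P=P_\theta,\qquad a=i\Lambda(m).$$

Since $\sin\theta(1)=0$, the field $\Phi$ satisfies both conditions at $z=1$. Since $\theta(0)=\eta$ and

$$\sum_\pm\frac{\Lambda\pm1}2\,(1,\mp i)=(\Lambda,-i),$$

its horizontal part vanishes at $z=0$. The remaining condition, $\Phi_3|_{z=0}=0$, is the scalar equation

$$\tan\eta=\rho(m_0-\eta)\sum_\pm\frac{\Lambda(m_0-\eta)\pm1}{2}\,d_\pm .$$

Regard $\eta,d_+,d_-$ as independent complex variables. The equation holds at the origin, where the $\eta$-derivatives of its left and right sides are $1$ and $0$. The implicit function theorem gives a solution $\eta$, holomorphic in $(d_+,d_-)$ and vanishing at the origin. For our values of $d_\pm$,

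$$\eta=\delta\rho(m_0)\sum_\pm\frac{\lambda\pm1}{2q_\pm}+O(\delta^2).$$

**The estimates.** We have $\Lambda'=-(1-\Lambda^2)/\rho$ and $i/q_\pm=\pm e^{\pm i\pi/4}/\sqrt{1\mp\lambda}$. Taylor's formula gives

$$a=i\lambda+i\eta\,\frac{1-\lambda^2}{\rho(m_0)}+O(\delta^2)=i\lambda+\delta\,\frac{1-\lambda^2}{2}\sum_\pm e^{\pm i\pi/4}\frac{1\pm\lambda}{\sqrt{1\mp\lambda}}+O(\delta^2).$$

The coefficient of $\delta$ is $A(\lambda)$. Next, $W_\theta-N_k=O(\delta)$, so (9) gives $\|\Phi-N_k\|=O(\delta^{1/2})$. Finally, by (3),

$$R=\delta^2m^2W_\theta-\cos\eta\sum_\pm\frac{\Lambda(m)\pm1}2\Big[(J-\delta^2\partial_z^2-i\lambda)B_\pm+(i\lambda-a)B_\pm\Big].$$

This is $O(\delta^{3/2})$ in $L^2$, by (9) and $a-i\lambda=O(\delta)$. ∎

## 4. Proof of Theorem 1

By linearity and Lemma 2,

$$\sup_{t\le T}\|u(t)-G(t)\gamma\|\le\nu^{3/4}\|g\|_{L^{4/3}(0,T;L^2)}.$$

It remains to show that $\sup_{t\le T}\|G(t)\gamma-U(t)\gamma\|\to0$. Both operators are contractions. By linearity and density, it suffices to treat $\gamma=N_k$ and $\gamma\in H_0$.

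**The case $\gamma=N_k$.** Take $\Phi,a,R$ from Lemma 3, and put $s=\kappa^2+a/\varepsilon$. By (5) and $\operatorname{Re}A(\lambda)>0$, for small $\delta$,

$$|s-s_k|\le C\delta^2/\varepsilon,\qquad \min(\operatorname{Re}s,\operatorname{Re}s_k)\ge c\,\delta/\varepsilon .$$

Since $\nu=\delta^2/\varepsilon$, the field $e^{-st}\Phi$ solves (1) with force $\varepsilon^{-1}e^{-st}R$. It satisfies the boundary conditions with $g=0$. Applying (7) to its difference with $G(t)N_k$ gives

$$\|G(t)N_k-e^{-st}\Phi\|\le C\delta^{1/2}+\frac{C\delta^{3/2}}{\varepsilon}\int_0^\infty e^{-c\delta t'/\varepsilon}dt'\le C\delta^{1/2}.$$

Moreover, $\|e^{-st}(\Phi-N_k)\|\le C\delta^{1/2}$ and

$$|e^{-st}-e^{-s_kt}|\le|s-s_k|\,t\,e^{-c\delta t/\varepsilon}\le C\delta .$$

Together these yield

$$\sup_{t\ge0}\|G(t)N_k-U(t)N_k\|\le C_k(\varepsilon\nu)^{1/4}.\tag{10}$$

**The case $\gamma\in H_0$.** Here $G(t)\gamma=e^{-tJ/\varepsilon}v(t)$, where

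$$\partial_tv=\nu\partial_z^2v,\qquad v|_{z=0}=\partial_zv|_{z=1}=0,\qquad v(0)=\gamma.$$

Expand $\gamma=\sum_{n\ge0}\gamma_n\sin\xi_nz$ with $\xi_n=(n+\frac12)\pi$. For $t\le T$,

$$\|G(t)\gamma-U(t)\gamma\|^2=\|v(t)-\gamma\|^2\le2\pi^2\sum_n\big(1-e^{-\nu T\xi_n^2}\big)^2|\gamma_n|^2 .$$

This tends to $0$ by dominated convergence, which proves the first assertion.

For $g=\beta\sigma(t/\varepsilon,x_h)$ we have $\|g\|_{L^{4/3}(0,T;L^2)}\le\beta T^{3/4}\|\sigma\|_{L^\infty L^2}$, and the second assertion follows. ∎

## 5. Optimality and large times

Let $g=\beta\sigma(t/\varepsilon,x_h)$ with $\sigma\in L^\infty(\mathbb R_+;L^2(\mathbb T^2))$. Averaging (1)–(2) horizontally shows that $\langle u\rangle=e^{-tJ/\varepsilon}v$ exactly, where

$$\partial_tv=\nu\partial_z^2v,\qquad v|_{z=0}=0,\qquad\partial_zv|_{z=1}=e^{tJ/\varepsilon}\langle g\rangle,\qquad v(0)=\langle\gamma\rangle.\tag{11}$$

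**The condition on $\beta$ is optimal.** Take $\gamma=0$ and the resonant stress $\sigma(\tau)=e^{-\tau J}e_1$. Then $u_L=0$, $u=\langle u\rangle$, and

$$v=2\beta e_1\sum_{n\ge0}(-1)^n\,\frac{1-e^{-\nu t\xi_n^2}}{\xi_n^2}\,\sin\xi_nz .$$

Keeping the terms with $\nu t\xi_n^2\ge1$ in Parseval's identity gives $\|u(t)\|\ge c\beta(\nu t)^{3/4}$ for $\nu t\le1$. For this stress, convergence therefore holds if and only if $\beta\nu^{3/4}\to0$. As $t\to\infty$ we also get $v\to\beta ze_1$, which is the penetration of the whole layer described in [DS].

**Corollary 4.** *Let $\gamma\in H$ and let $v$ solve (11). If $\varepsilon,\nu\to0$ and $\beta\nu^{3/4}\to0$, then*

$$u-U(t)(\gamma-\langle\gamma\rangle)-e^{-tJ/\varepsilon}v\to0\quad\text{in }L^\infty(\mathbb R_+;L^2(\omega)).$$

*If $\sigma$ does not depend on $x_h$, no condition on $\beta$ is needed, and the convergence also holds in $L^2(\mathbb R_+;L^2(\omega))$.*

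*Proof.* The difference equals $(G(t)-U(t))(\gamma-\langle\gamma\rangle)+w$, where $w$ has zero initial data and stress $g-\langle g\rangle$. The first term tends to zero uniformly in $t\ge0$, by (10) and density.

Since $\langle w\rangle=0$, we have $\|\nabla_hw\|\ge\|w\|$. By (8), $\|w\|$ cannot increase while it exceeds $\nu^{3/4}\|g-\langle g\rangle\|_{L^\infty L^2}$, so it never exceeds that value. This proves the first claim.

If $\sigma$ does not depend on $x_h$, then $w=0$. By (5) and (6), the first term has norm at most $2e^{-t}\|\gamma\|$, so dominated convergence applies. ∎

This gives the global statement of [DS, Remark 2.6(iii)], with the mean of $\gamma$ included in the heat profile.

## 6. The boundary layer theorem

The other theorem of [DS], their Theorem 2.2, constructs exact boundary layer profiles. We did not need it above, but it also has a short proof. We use the same exponential and self-similar profiles as [DS]. In the frame of Section 1, their determinant condition splits into two scalar equations.

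Let $b(\tau,x_h)=\sum\hat b(\mu,k_h)e^{i\mu\tau+ik_h\cdot x_h}$ be a finite sum with real frequencies $\mu$ and coefficients in $\mathbb C^2$. Let $|b|$ be the Euclidean norm of its coefficients. Its resonant part $b_{\rm res}$ consists of its components along $e^{i\tau}(1,i)$ and $e^{-i\tau}(1,-i)$. Put $\ell=\delta/\sqrt{\varepsilon+\delta}$.

**Theorem 5.** *Let $j\in\{0,1\}$ and $y=|z-j|$. For small $\varepsilon,\nu$, equation (1) has an exact solution $v=\bar v+\tilde v+v_{\rm res}$ with $\partial_z^jv_h|_{z=j}=b(t/\varepsilon,x_h)$. The three terms decay like $e^{-cy/\delta}$, $e^{-cy/\ell}$ and $e^{-y^2/4\nu t}$ respectively, and the first two are finite sums of time-harmonic fields. For all $t>0$,*

$$\|\bar v_h\|+\delta^{-1}\|\bar v_3\|\le C\delta^{j+1/2}|b|,\qquad \|\tilde v_h\|+\ell^{-1}\|\tilde v_3\|\le C\ell^{j+1/2}|b|,$$

$$\|v_{\rm res}\|\le C(\nu t)^{(2j+1)/4}|b_{\rm res}|,\qquad v_{{\rm res},3}=0 .$$

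*The constants depend only on the finite set of frequencies.*

*Proof.* By linearity, fix $(\mu,k_h)$. If $k_h=0$, take $\kappa=0$ and use the standard frame. For $Q\in\mathbb C$ with $|Q|>\kappa$, put $\zeta=(1-\kappa^2/Q^2)^{1/2}$ and

$$Z_\pm=e^{i\mu t/\varepsilon+i\kappa x-Qy}\big(1,\ \mp i\zeta,\ (-1)^ji\kappa/Q\big).$$

Then $\operatorname{div}Z_\pm=0$ and $JZ_\pm+\nabla P=\pm i\zeta^{-1}Z_\pm$, where $P=\pm\kappa\zeta^{-1}Q^{-2}Z_{\pm,1}$. Hence $Z_\pm$ solves (1) provided

$$\delta^2Q^2=i\mu+\varepsilon\kappa^2\pm i(1-\kappa^2/Q^2)^{-1/2}.\tag{12}$$

For each sign, exactly one of the following cases occurs.

*(a) $\mu\pm1\ne0$.* Put $h=\delta$ and $Q=\sqrt Y/h$. Equation (12) becomes $Y=i(\mu\pm1)+O(\varepsilon+\delta^2)$, locally uniformly in $Y\neq0$. Rouché's theorem gives a root near $i(\mu\pm1)$.

*(b) $\mu\pm1=0$ and $\kappa\ne0$.* Put $h=\ell$, $Q=\sqrt Y/h$ and $r=\delta/(\varepsilon+\delta)$. Then $\ell^2=r\delta\to0$, and (12) becomes

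$$Y^2-(1-r)\kappa^2Y\mp\tfrac i2r^2\kappa^2=O(\ell^2),$$

locally uniformly in $Y\ne0$. The discriminant $D=(1-r)^2\kappa^4\pm2ir^2\kappa^2$ has nonnegative real part and does not vanish for $r\in[0,1]$. So the root $\frac12\big((1-r)\kappa^2+\sqrt D\big)$ of the left side has real part at least $c>0$ and lies at distance at least $c$ from the other root, uniformly in $r$. Rouché's theorem on the disc of radius $c/2$ about this root gives a solution of (12).

In cases (a) and (b) we obtain $c/h\le\operatorname{Re}Q\le|Q|\le C/h$, and therefore $\zeta\to1$.

*(c) $\mu\pm1=0$ and $\kappa=0$.* Take instead $\zeta=1$, $h=\sqrt{\nu t}$ and

$$Z_\pm=e^{i\mu t/\varepsilon}\operatorname{erfc}\!\Big(\frac y{2\sqrt{\nu t}}\Big)(1,\mp i,0).$$

This solves (1), because the erfc factor solves the heat equation.

If $j=1$, replace $Z_\pm$ by $\int_y^\infty Z_\pm\,dy'$, which is again a solution. In every case we now have

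$$\partial_z^jZ_{\pm,h}|_{z=j}=e^{i\mu t/\varepsilon+i\kappa x}(1,\mp i\zeta_\pm),\qquad\|Z_{\pm,h}\|+h^{-1}\|Z_{\pm,3}\|\le Ch^{j+1/2}.$$

The two vectors $(1,\mp i\zeta_\pm)$ tend to the basis $(1,\mp i)$, and equal it when $\kappa=0$. So $\hat b(\mu,k_h)$ is a combination of them with coefficients $O(|b|)$, and the coefficients in case (c) are those of $b_{\rm res}$. Take the same combination of the $Z_\pm$. The terms of types (a), (b) and (c) give $\bar v$, $\tilde v$ and $v_{\rm res}$. ∎
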